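\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Problem}{Problem}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Equality in the restriction formula]
{A short proof of the equality condition in the restriction formula on jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guan and Zhou proved that if the restriction formula on jumping numbers is an
equality along a submanifold, then the zero set of the corresponding multiplier
ideal sheaf has dimension at least the codimension of the submanifold.
We give a short proof of this theorem for all plurisubharmonic weights, all
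ideals and all codimensions. After one explicit substitution, it consists of
the Nullstellensatz, two uses of the ordinary restriction formula,
H\"older's inequality and one differentiation.
As an application, we recover the exact dimension of the zero set.
\end{abstract}

\maketitle

\section{Background and motivation}\label{sec:background}

Multiplier ideal sheaves and jumping numbers measure the singularities of a
plurisubharmonic function by integrability conditions
(see \cite{Nadel,DK,DemAG}). By the restriction formula, these singularities
can only become worse on a submanifold. Guan and Zhou \cite{GZ} studied what
happens when a jumping number does not become worse, and showed that the
non-integrability locus must then be large.

The purpose of this article is to prove their theorem by a shorter argument
that uses fewer tools.

\subsection{Organization of the paper}

The rest of this section fixes the notation and describes the problem and its
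history. Section \ref{sec:main} states the main theorem and an application,
and compares our proof with the original one. Section \ref{sec:prep} lists the
standard facts that we quote and proves two simple lemmas. The main theorem is
proved in Section \ref{sec:proof}, and the application in
Section \ref{sec:application}.

\subsection{Restriction formula}

Let $u\not\equiv-\infty$ be plurisubharmonic on a domain
$\Omega\subseteq\C^n$ containing the origin $o$. A holomorphic germ $f$ belongs
to the multiplier ideal sheaf $\I(u)$ if $|f|^2e^{-2u}$ is locally integrable.
Thus $V(\I(u)):=\operatorname{Supp}(\OO/\I(u))$ is the set of points near which
$e^{-2u}$ is not integrable. The jumping number of an ideal $J\subseteq\OO_x$ is
\[
c_x^J(u):=\sup\{t\ge0 : J\subseteq\I(tu)_x\},
\]
and $c_x(u):=c_x^{\OO_x}(u)$ is the complex singularity exponent.

The restriction formula is the qualitative local form of the
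Ohsawa--Takegoshi extension theorem.

\begin{Theorem}[\cite{OT}; see \cite{DEL} and {\cite[(14.1)]{DemAG}}]\label{thm:OT}
Let $\psi$ be plurisubharmonic on a complex manifold, let $Y$ be a complex
submanifold, and let $y\in Y$. Every germ in $\I(\psi|_Y)_y$ is the restriction
to $Y$ of a germ in $\I(\psi)_y$.
\end{Theorem}

Let $H=\{z_{k+1}=\cdots=z_n=0\}$, and write $o'$ for the origin regarded as a
point of $H$. Fix an ideal $I\subseteq\OO_{H,o'}$ and put
\[
b:=\sup\{c_o^{\tilde I}(u) : \tilde I\subseteq\OO_o
\text{ is an ideal with }\tilde I|_H=I\}.
\]
Taking for $\tilde I$ the ideal generated by lifts of generators of $I$, we see that
\begin{equation}\label{eq:lift}
I\subseteq\I(tu)_o|_H\quad\Longrightarrow\quad b\ge t.
\end{equation}
Hence Theorem \ref{thm:OT} gives $c_{o'}^I(u|_H)\le b$, the restriction formula
on jumping numbers. For the unit ideal it reads $c_{o'}(u|_H)\le c_o(u)$, as in
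\cite{DK}.

\subsection{The problem about the equality condition}

Take the unit ideal and $u=\log|(z_1,\dots,z_k)|$. Then both sides of the
restriction formula equal $k$, and $V(\I(ku))$ is a plane of dimension $n-k$.
The following problem from \cite{GZ} asks whether a smaller dimension can occur.

\begin{Problem}\label{prob}
Assume that
\begin{equation}\label{eq:equality}
c_{o'}^I(u|_H)=b=:c,
\end{equation}
and set $A:=V(\I(cu))$. Is $\dim_oA\ge n-k$?
\end{Problem}

Here $c$ is finite, so that $A$ is defined. It is positive, because
$b\ge c_o(u)>0$ by Skoda's theorem \cite{Skoda}.

For the unit ideal and $k=1$, the answer is due to Blel--Mimouni \cite{BM} and
Favre--Jonsson \cite{FJ} when $n=2$, and to Guan--Zhou \cite{GZlelong} for all
$n$. Rashkovskii \cite{Rash} gave another proof of the latter result.

The general case was settled by Guan and Zhou \cite{GZ} (see also \cite{GZ20};
our comparisons and statement numbers refer to \cite{GZ}). We know of no other
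proof of the general case. The different question of equality for generic
submanifolds is treated by Meng and Zhou \cite{MZ}.

\section{Main result and application}\label{sec:main}

\subsection{Main theorem: the answer to Problem \ref{prob}}

We prove the main theorem of Guan and Zhou together with their refinement of it
\cite[Theorem 2.1 and Remark 2.1]{GZ}.

\begin{Theorem}[main theorem]\label{thm:main}
Under assumption \eqref{eq:equality}, one has $\dim_oA\ge n-k$.
If $k<n$, one even has $\dim_o\overline{A\setminus H}\ge n-k$.
\end{Theorem}

\subsection{Application: the exact dimension}

The same argument gives the following result of \cite[Theorem 2.2]{GZ}; for the
unit ideal see also \cite{Guan}. The proofs there use the plurisubharmonic
variation of Bergman kernels, which we do not need.

\begin{Theorem}\label{thm:dim}
Assume \eqref{eq:equality}, and assume that the germ $(A\cap H,o)$ has an
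irreducible component of maximal dimension that is not contained in the zero
set $V(I)$. \textup{(}For the unit ideal the second assumption is
automatic.\textup{)} Then
\[
\dim_oA=n-k+\dim_o(A\cap H).
\]
\end{Theorem}

\subsection{Comparison with the original proof}

The proof of Theorem \ref{thm:main} in \cite{GZ} uses, besides the restriction
formula, four ingredients:
\begin{enumerate}
\item the strong openness theorem \cite{GZopen};
\item two equisingular modifications of the weight, of the form
$\max\{u,\lambda\log|J|\}$;
\item a Hausdorff measure argument that selects a $(k+1)$-plane containing $H$;
\item the extension theorem of Manivel and Demailly \cite{Man,DemOT} with the
additional singular weight $|z_{k+1}|^{-2a}$, $0<a<1$.
\end{enumerate}
None of them is used below. Item (2) disappears. Items (3) and (4) are both
replaced by the substitution \eqref{eq:pi}. In place of (1) we use, once,
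Berndtsson's openness theorem. That theorem is the special case $k=n$,
$I=\OO_o$ of Theorem \ref{thm:main}, so every proof must quote it or reprove it.

Several ideas are borrowed. The plan of reducing to a hypersurface that
contains the non-integrability locus, and then using the Nullstellensatz and
H\"older's inequality, comes from \cite{GZ}. Step 3 below is an effective
variant of \cite[Proposition 3.2]{GZ}, a statement that Guan and Zhou also
credit to Demailly. Extension from a graph, in Step 4, is the usual way to
compare multiplier ideals under a holomorphic map \cite{DEL},
\cite[(14.3)]{DemAG}. Blow-ups and cyclic covers are classical tools in this
subject (see \cite{EV}). Our contribution is to combine them so that the factor
lost in H\"older's inequality can be removed by a differentiation.

\section{Some preparatory results}\label{sec:prep}

\subsection{Coherence and openness}

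Apart from Theorem \ref{thm:OT} and the basic dimension theory of analytic
sets, we quote the following facts.
\begin{itemize}
\item[(a)] Multiplier ideal sheaves are coherent \cite{Nadel}.
\item[(b)] (Nullstellensatz \cite[Chapter II]{DemBook}.) If a germ $g$ at $x$
vanishes on the zero set of a coherent ideal sheaf $\mathcal J$, then some
power of $g$ lies in $\mathcal J_x$.
\item[(c)] (Noetherian property \cite[Chapter II]{DemBook}.) An increasing
sequence of coherent ideal sheaves is stationary on every relatively compact
open set.
\item[(d)] (Openness \cite{Bern}.) If $\psi$ is plurisubharmonic and
$e^{-2\psi}$ is integrable near $x$, then so is $e^{-2(1+\varepsilon)\psi}$ for
some $\varepsilon>0$.
\end{itemize}

\begin{Lemma}\label{lem:open}
For every $c>0$ there is $s>c$ such that $V(\I(su))=V(\I(cu))$ near $o$.
\end{Lemma}

\begin{proof}
By (d), $V(\I(cu))=\bigcap_{j\ge1}V(\I((c+1/j)u))$. The sheaves
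$\I((c+1/j)u)$ increase with $j$, so by (a) and (c) they are stationary on a
ball around $o$. Take $s=c+1/j$ with $j$ large.
\end{proof}

\subsection{A ramified blow-up}

Suppose that $r:=n-k\ge1$. From now on we write points of $\C^n$ as
$(z,w)\in\C^k\times\C^r$, so that $H=\{w=0\}$. Define
\begin{equation}\label{eq:pi}
\pi:\C^k\times\C^{r-1}\times\C\to\C^n,\qquad
\pi(z,v,\tau)=(z,\tau^2v,\tau^2).
\end{equation}
(If $r=1$ there is no variable $v$.) This is a chart of the blow-up of $H$,
composed with a double cover. The set $E:=\pi^{-1}(H)$ is the hyperplane
$\{\tau=0\}$. The Jacobian of $\pi$ is $2\tau^{2r-1}$, so $\pi$ is locally
biholomorphic outside $E$.

For an analytic set $A\subseteq\Omega$, let $A'$ be the closure of
$\pi^{-1}(A\setminus H)$ in $\pi^{-1}(\Omega)$. It is the union of the
irreducible components of $\pi^{-1}(A)$ that are not contained in $E$.

\begin{Lemma}\label{lem:dim}
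Let $Z\ni o$ be an irreducible analytic subset of $H\cap\Omega$. If
$\pi^{-1}(Z)\subseteq A'$, then $\dim_o\overline{A\setminus H}\ge\dim Z+r$.
\end{Lemma}

\begin{proof}
The set $\pi^{-1}(Z)=Z\times\C^{r-1}\times\{0\}$ is irreducible of dimension
$\dim Z+r-1$, so it lies in an irreducible component $B$ of $A'$. The inclusion
is strict because $B\not\subseteq E$. Hence $\dim B\ge\dim Z+r$. Choose points
$y_j\in B\setminus E$ tending to $0$. Since $\pi$ is biholomorphic near $y_j$,
the set $A\setminus H$ has dimension at least $\dim B$ at $\pi(y_j)$. As
$\pi(y_j)\to o$, upper semicontinuity of the dimension gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (main theorem)}\label{sec:proof}

If $k=n$, then $c_o(u)\le c_o^I(u)=c$, so $o\in A$ by Lemma \ref{lem:open}, as
required. If $k<n$, the theorem follows from Lemma \ref{lem:dim} with $Z=\{o\}$
and the next proposition.

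\begin{Proposition}\label{prop:fibre}
If $k<n$ and \eqref{eq:equality} holds, then $\pi^{-1}(o)\subseteq A'$.
\end{Proposition}

\begin{proof}
Suppose that a point $q=(0,v_0,0)$ of $\pi^{-1}(o)$ is not in $A'$. Put
$\varphi=u\circ\pi$, and take $s>c$ from Lemma \ref{lem:open}.

\smallskip
\emph{Step 1: Nullstellensatz.}
If $y\notin E$ is close to $q$, then $\pi(y)\notin A$, so $e^{-2su}$ is
integrable near $\pi(y)$. As $\pi$ is biholomorphic near $y$, the function
$e^{-2s\varphi}$ is integrable near $y$. Thus
$V(\I(s\varphi))\subseteq\{\tau=0\}$ near $q$, and (a) and (b) give an integer
$N\ge2$ with
\begin{equation}\label{eq:N}
\tau^N\in\I(s\varphi)_q.
\end{equation}
Fix $t\in(0,c)$ so close to $c$ that
\[
p:=\Big(1-\frac1N\Big)t+\frac sN>c.
\]
We shall extend every $f\in I$ to a germ $F\in\I(pu)_o$. By \eqref{eq:lift}
this gives $b\ge p>c$, which contradicts \eqref{eq:equality}.

\smallskip
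\emph{Step 2: extension from $E$.}
Let $f\in I$. Since $t<c=c_{o'}^I(u|_H)$, we have $f\in\I(tu|_H)_{o'}$. On $E$
the weight $\varphi(z,v,0)=u(z,0)$ does not depend on $v$. Hence $f(z)$,
regarded as a function on $E$, lies in $\I(t\varphi|_E)_q$.
Theorem \ref{thm:OT} gives
\[
G\in\I(t\varphi)_q\qquad\text{with}\qquad G(z,v,0)=f(z).
\]

\smallskip
\emph{Step 3: H\"older's inequality.}
We have
\[
|\tau G|^2e^{-2p\varphi}
=\big(|G|^2e^{-2t\varphi}\big)^{1-1/N}
 \big(|\tau^NG|^2e^{-2s\varphi}\big)^{1/N}.
\]
The two functions in parentheses are integrable near $q$, by Step 2 and
\eqref{eq:N}. Therefore $\tau G\in\I(p\varphi)_q$.

\smallskip
\emph{Step 4: extension from a graph, and differentiation.}
In $\C^n\times\C^r$, with coordinates $(z,w;v,\tau)$, consider the submanifold
\[
\Gamma=\{w=(\tau^2v,\tau^2)\}.
\]
The functions $(z,v,\tau)$ are coordinates on $\Gamma$, and in these coordinates
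the plurisubharmonic function $(z,w;v,\tau)\mapsto u(z,w)$ restricts to
$\varphi$. Apply Theorem \ref{thm:OT} to $\tau G$ on $\Gamma$. We obtain
polydiscs $U$ centered at $o$ and $D$ centered at $(v_0,0)$, and a holomorphic
function $\Phi$ on $U\times D$, such that
\begin{equation}\label{eq:Phi}
\Phi(z,\tau^2v,\tau^2;v,\tau)=\tau\,G(z,v,\tau)\ \text{ near }q,
\qquad
\int_{U\times D}|\Phi|^2e^{-2pu(z,w)}<\infty.
\end{equation}
Define
\[
F(z,w):=\frac{\partial\Phi}{\partial\tau}(z,w;v_0,0).
\]
Set $v=v_0$ in the identity in \eqref{eq:Phi} and differentiate with respect to
$\tau$ at $\tau=0$. The derivative of $\tau^2$ vanishes there, so
\[
F(z,0)=G(z,v_0,0)=f(z).
\]
Cauchy's estimate on $D$ gives
$|F(z,w)|^2\le C\int_D|\Phi(z,w;\cdot)|^2$, where $C$ depends only on $D$.
Multiplying by $e^{-2pu(z,w)}$ and integrating over $U$, we conclude from
\eqref{eq:Phi} that $F\in\I(pu)_o$. This is the extension announced in Step 1.
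\end{proof}

\begin{Remark}
The square in \eqref{eq:pi} is used only in Step 4. With the ordinary blow-up,
the chain rule would also produce derivatives of $\Phi$ in $w$, and these need
not satisfy a weighted estimate. Differentiation in $\tau$ is harmless, because
the weight $u(z,w)$ does not depend on $\tau$.
\end{Remark}

\section{Proof of the application (Theorem \ref{thm:dim})}\label{sec:application}

We may assume $k<n$. Put $d=\dim_o(A\cap H)$. Since $H$ is defined by $r$
equations, $\dim_oA\le d+r$.

For the reverse inequality, shrink $\Omega$ to a ball such that a finite set of
generators of $I$ is holomorphic on $H\cap\Omega$. By hypothesis, $A\cap H$ has
an irreducible component $Z\ni o$ of dimension $d$ that is not contained in
$V(I)$. Then $Z\setminus V(I)$ is dense in $Z$.

For $0<t<c$, the generators of $I$ lie in $\I(tu|_H)_{o'}$, so the analytic set
$S_t:=V(\I(tu|_H))$ is contained in $V(I)$ near $o'$. Hence $Z\not\subseteq S_t$,
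and $Z\cap S_t$ is nowhere dense in $Z$. By Baire's theorem, the points $x\in Z$
that lie in no $S_t$ with $t\in(0,c)\cap\mathbb Q$ are dense in $Z$. At such a
point,
\[
c\le c_x(u|_H)\le c_x(u)\le c,
\]
where the second inequality is the restriction formula and the third holds
because $x\in A$.

So \eqref{eq:equality} holds at $x$ for the unit ideal, with the same $c$ and
the same $A$. Translations in $z$ commute with $\pi$, so
Proposition \ref{prop:fibre} gives $\pi^{-1}(x)\subseteq A'$. As $A'$ is closed,
$\pi^{-1}(Z)=Z\times\C^{r-1}\times\{0\}$ is contained in $A'$.
Lemma \ref{lem:dim} now yields $\dim_oA\ge d+r$. \qed

\begin{thebibliography}{99}

\bibitem{Bern} B. Berndtsson,
\emph{The openness conjecture and complex Brunn--Minkowski inequalities},
in: Complex Geometry and Dynamics, Abel Symp. 10, Springer, 2015, 29--44;
see also arXiv:1305.5781.

\bibitem{BM} M. Blel and S. K. Mimouni,
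\emph{Singularit\'e et int\'egrabilit\'e des fonctions plurisousharmoniques},
Ann. Inst. Fourier 55 (2005), 319--351.

\bibitem{DemOT} J.-P. Demailly,
\emph{On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem},
in: Complex Analysis and Geometry, Progr. Math. 188, Birkh\"auser, 2000, 47--82.

\bibitem{DemAG} J.-P. Demailly,
\emph{Analytic Methods in Algebraic Geometry},
Higher Education Press, Beijing, 2010.

\bibitem{DemBook} J.-P. Demailly,
\emph{Complex Analytic and Differential Geometry},
online book, Institut Fourier, Grenoble.

\bibitem{DEL} J.-P. Demailly, L. Ein and R. Lazarsfeld,
\emph{A subadditivity property of multiplier ideals},
Michigan Math. J. 48 (2000), 137--156.

\bibitem{DK} J.-P. Demailly and J. Koll\'ar,
\emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein
metrics on Fano orbifolds},
Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 525--556.

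\bibitem{EV} H. Esnault and E. Viehweg,
\emph{Lectures on Vanishing Theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{FJ} C. Favre and M. Jonsson,
\emph{Valuations and multiplier ideals},
J. Amer. Math. Soc. 18 (2005), 655--684.

\bibitem{Guan} Q. Guan,
\emph{Multiplier ideal sheaves, complex singularity exponents, and restriction
formula}, arXiv:1510.03586.

\bibitem{GZopen} Q. Guan and X. Zhou,
\emph{A proof of Demailly's strong openness conjecture},
Ann. of Math. (2) 182 (2015), 605--616.

\bibitem{GZlelong} Q. Guan and X. Zhou,
\emph{Characterization of multiplier ideal sheaves with weights of Lelong
number one}, Adv. Math. 285 (2015), 1688--1705.

\bibitem{GZ} Q. Guan and X. Zhou,
\emph{Multiplier ideal sheaves, jumping numbers, and the restriction formula},
arXiv:1504.04209.

\bibitem{GZ20} Q. Guan and X. Zhou,
\emph{Restriction formula and subadditivity property related to multiplier
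ideal sheaves}, J. Reine Angew. Math. 769 (2020), 1--33.

\bibitem{Man} L. Manivel,
\emph{Un th\'eor\`eme de prolongement $L^2$ de sections holomorphes d'un
fibr\'e hermitien}, Math. Z. 212 (1993), 107--122.

\bibitem{MZ} X. Meng and X. Zhou,
\emph{On the restriction formula}, arXiv:2101.08120.

\bibitem{Nadel} A. M. Nadel,
\emph{Multiplier ideal sheaves and K\"ahler--Einstein metrics of positive
scalar curvature}, Ann. of Math. (2) 132 (1990), 549--596.

\bibitem{OT} T. Ohsawa and K. Takegoshi,
\emph{On the extension of $L^2$ holomorphic functions},
Math. Z. 195 (1987), 197--204.

\bibitem{Rash} A. Rashkovskii,
\emph{A log canonical threshold test}, arXiv:1501.04831.

\bibitem{Skoda} H. Skoda,
\emph{Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$},
Bull. Soc. Math. France 100 (1972), 353--408.

\end{thebibliography}

\end{document}
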